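\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{thr}{Theorem}[section]
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lmm}[thr]{Lemma}
\newtheorem{crl}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thr]{Definition}
\newtheorem{exm}[thr]{Example}
\numberwithin{equation}{section}
\def\bZ{\mathbb Z}\def\bQ{\mathbb Q}\def\bR{\mathbb R}\def\bC{\mathbb C}
\def\bE{\mathbb E}\def\bL{\mathbb L}\def\bP{\mathbb P}
\def\pq{\widetilde Q}\def\op{\mathrm{op}}
\def\Om{\Omega}\def\De{\Delta}\def\al{\alpha}\def\eps{\varepsilon}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Theta functions and Donaldson-Thomas series]
{Theta functions and the noncommutative Donaldson-Thomas series of brane tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mozgovoy and Reineke expressed the noncommutative Donaldson-Thomas series of a
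consistent brane tiling as sums over perfect matchings. For every consistent
tiling, we prove an asymptotic formula for the ratios of these sums in terms of
the theta function of the spectral curve. We deduce that, whenever this curve has
positive genus, each of the series has infinitely many zeros in the unit disc, so
that the rationality conjecture fails at every vertex. If the toric diagram has at
most four sides, we determine exactly for which tilings the conjecture holds.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a consistent brane tiling with quiver $Q$. By the main theorem of
Mozgovoy and Reineke \cite{MR}, its noncommutative Donaldson-Thomas invariants at a
vertex $j\in Q_0$ are, up to explicit signs, the coefficients of a series $Z^j(x)$
that counts ideals in a poset of paths. For the conifold and some other examples
this sum is an infinite product \cite{Sz,Yo,Na1}. The rationality conjecture
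\cite[Conj.~8.1]{MR} predicts a product formula for every tiling, once all the
variables are set equal. Our purpose is to study the sums $Z^j(x)$, for an
arbitrary consistent tiling, near the point $x=(1,\dots,1)$ where they cease to
converge.

The answer involves the spectral curve of $G$ with all edge weights equal to one.
Let $g$ be its geometric genus and $\theta$ its theta function. Substitute
$x_k=e^{-r_k/N}$, with any $r_k>0$ of sum $2$. We prove (Theorem \ref{thr:main})
that, for $N\to\infty$ and bounded real $u$,
$$\frac{Z^j(N+u)}{Z^j(N)}\sim K(N,u)\,e^{c_ju}\,
\frac{\theta(\tau(N)+uv+d_j)}{\theta(\tau(N)+d_j)}.$$
Here $K$ is independent of $j$, and the point $\tau(N)$ moves on the real Jacobian
with an explicit limiting velocity $v$, which is nonzero if $g>0$.

It follows that for $g>0$ every series $Z^j(t,\dots,t)$ has zeros accumulating at
$t=1$ (Theorem \ref{thr:zeros}). The rationality conjecture then fails at every
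vertex, and no other choice of positive integer exponents of $t$ repairs it. The
condition $g=0$ is restrictive. For an isolated singularity it forces the toric
diagram to be a triangle or centrally symmetric (Proposition \ref{prp:polygon}).
For diagrams with at most four sides we show that it is also sufficient, and we
list the tilings that satisfy it (Theorem \ref{thr:four}). We do not determine the
factor $K$, and we do not decide whether $g=0$ is sufficient for diagrams with five
or more sides.

The theorem of \cite{MR} has been developed in several ways. Davison \cite{Da}
weakened its hypotheses, Descombes \cite{De} refined it to cohomological invariants,
and Mozgovoy and Pioline \cite{MP} related it to attractor invariants. The closest
results to ours are those of Kenyon, Okounkov and Sheffield \cite{KOS}, who
identified the shape of a molten crystal with a Ronkin function, and of Ooguri and
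Yamazaki \cite{OY}, who used it to study the leading term of $\log Z^j$. That term
has order $N^2$ and does not depend on $j$, whereas the theta function contributes
at order one. Its appearance is suggested by the work of Eynard and Mari\~no
\cite{EM} and by the relation between dimers and $q$-Painlev\'e equations
\cite{BGM,Se}. Berggren and Nicoletti \cite{BN} found a related effect for periodic
Aztec diamonds.

Our proof uses only leading order information about dimers. It rests on an exact
reciprocity between $G$ and the opposite tiling, which comes from the fact that the
Donaldson-Thomas transformation \cite{KS,Na2} is a Hamiltonian flow. The reciprocity
turns the limit shape for the opposite tiling into a differential equation for the
ratios $Z^j/Z^k$. We solve this equation using Fock's weights \cite{Fo} and the
formulas of Boutillier, Cimasoni and de Tili\`ere \cite{BCT}.

Section \ref{sec:brane} fixes the notation. In Section \ref{sec:rec} we prove the
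reciprocity for formal series, and in Section \ref{sec:size} we estimate a random
ideal and establish convergence. Section \ref{sec:shape} deals with limit shapes.
The asymptotic formula is proved in Section \ref{sec:theta} and the existence of
zeros in Section \ref{sec:zeros}. Section \ref{sec:conj} contains the applications
to the rationality conjecture.

\section{Brane tilings and height functions}\label{sec:brane}
Let $G$ be a brane tiling on $\bR^2/\bZ^2$ that is consistent in the sense of
\cite{MR}. Let $Q$ be its quiver, $\pq$ the periodic quiver and $A$ the quiver
potential algebra. We identify the faces and edges of $G$ with the vertices and
arrows of $Q$. We write $\omega$ for the cycle around a face of $Q$, and we define
a skew-symmetric matrix $B=(b_{kj})$ by
$$b_{kj}=\#\{a:k\to j\}-\#\{a:j\to k\}.$$
Exchanging the two colours of $G$ gives a consistent tiling $G^\op$, with the
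opposite quiver and the matrix $-B$.

Fix a periodic perfect matching $I_*$. A perfect matching $I$ of the plane tiling,
with characteristic function $\chi_I$, defines a function $H_I:\pq_0\to\bZ$, up to
a constant, by
$$H_I(j)-H_I(k)=\chi_I(a)-\chi_{I_*}(a),\qquad a:j\to k.$$
If $I$ is periodic, then $H_I(k+\lambda)-H_I(k)=m(I)\cdot\lambda$ for
$\lambda\in\bZ^2$. The toric diagram $\Pi$ is the convex hull of the slopes $m(I)$.
We use the following known facts \cite{Gu,Bro,IU,Bo}.
\begin{enumerate}
\item[(F1)] Every corner $p$ of $\Pi$ is the slope of a unique matching $I_p$ of
$G$. Let $\deg_p$ count the arrows of $I_p$ in a weak path, with signs. A weak path
is equivalent to a path if and only if $\deg_p\ge0$ on it for all $p$. The centre
of $A$ is the three-dimensional toric ring of $\Pi$, and $A$ is finite over it.
\item[(F2)] A side of $\Pi$ of lattice length $l$ corresponds to $l$ disjoint
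zigzag cycles. The matchings with slope on this side are obtained from a corner
matching by flipping arbitrary subsets of these cycles.
\item[(F3)] The zigzags through a vertex of $G$ belong to distinct sides and follow
their cyclic order. An edge lies in $I_p$ if and only if $p$ lies between the sides
of its two zigzags.
\end{enumerate}

\begin{lmm}\label{lmm:corner}
\begin{enumerate}
\item Every arrow lies in some $I_p$.
\item For every $p$, any two vertices of $Q$ are joined by a path avoiding $I_p$.
\item Every $I_p$ contains exactly $e-1$ edges of a face with $2e$ edges.
\end{enumerate}
\end{lmm}
\begin{proof}
An arrow lying in no $I_p$ would be invertible in $A$, which proves (1). For (2),
take a weak path and multiply it by a power of $\omega$ to make $\deg_p$ zero. Then
multiply it by a high power of a central monomial with $\deg_p=0$ and all other
degrees positive.

For (3), let $M$ be the module of dimension $(1,\dots,1)$ on which $I_p$ acts by
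$0$ and the other arrows act by $1$. The above monomial acts invertibly on $M$ and
kills the simple module $S_k$, so $\operatorname{Ext}^*(S_k,M)=0$. Compute these
groups with the resolution in \cite[Prop.~6.2]{MR}, graded by $\deg_p$. In degree
zero the Euler characteristic is $1-(e-e')+e''$, where $e'$ and $e''$ are the
numbers of arrows of $I_p$ leaving and entering $k$. Hence $e'+e''=e-1$.
\end{proof}

For $j\in\pq_0$, let $\De_j$ be the poset of equivalence classes of paths starting
at $j$. For a finite ideal $\Om\subset\De_j$, let $h(k)$ be the number of its
elements ending at $k\in\pq_0$, and let $\al\in\bZ^{Q_0}$ be its dimension vector.
We put $x^\Om=x^\al$ and
$$Z^j(x)=\sum_\Om x^\Om.$$
By \cite[Prop.~4.14, Cor.~7.3]{MR}, the coefficient of $x^\al$ is the Euler number
of the moduli space of $j$-cyclic $A$-modules of dimension $\al$. The
Donaldson-Thomas invariant of this space is the same number multiplied by
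$(-1)^{\al_j+\langle\al,\al\rangle}$, where $\langle-,-\rangle$ is the Ringel form.

By \cite[Theorem 5.6]{MR}, the ideals correspond bijectively to the matchings $I$
that differ from a canonical matching $I_0$ in finitely many edges, and
$h=H_I-H_{I_0}$. A shortest path from $j$ avoids $I_0$ and, by (F1), some $I_p$.
Therefore $H_{I_0}=\max_pH_{I_p}$, if these functions are normalized to vanish
at $j$. We put
$$R_\infty(X)=\max_{m\in\Pi}m\cdot X,\qquad X\in\bR^2,$$
and denote by $p(X)$ a corner at which the maximum is attained. The plane is
divided into sectors with apex $j$, and $I_0=I_p$ in the sector of $p$, except
within a bounded distance of its boundary.

We write $\bE^j_xf=Z^j(x)^{-1}\sum_\Om f(\Om)x^\Om$. The corresponding objects for
$G^\op$ are denoted by $Z^j_\op$ and $\bE^{j,\op}_y$.

\section{Reciprocity}\label{sec:rec}
Put $F^j=\log Z^j$ and $\partial_k=x_k\,\partial/\partial x_k$. We consider the
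change of variables
\begin{equation}\label{eq:y}
y_k=x_k\prod_jZ^j(x)^{b_{kj}},\qquad\text{that is,}\qquad\log y=\log x+BF.
\end{equation}

\begin{prp}\label{prp:rec}
The Jacobian determinant of $\log x\mapsto\log y$ equals one. For all
$j,k\in\pq_0$ we have the identities of formal power series
\begin{equation}\label{eq:rec}
Z^j(x)=Z^j_\op(y),\qquad\bE^j_x\,h(k)=\bE^{k,\op}_y\,h(j).
\end{equation}
\end{prp}
\begin{proof}
Let $\mathbf1$ be the class of all modules in the motivic Hall algebra of
finite-dimensional $A$-modules. By Joyce's theorem, the element
$\eps=(\bL-1)\log\mathbf1$ is regular. The regular elements modulo $\bL-1$ form a
commutative Poisson algebra, and the Euler number is a Poisson map from it to
$\bQ[\![x]\!]$, with $\{x_j,x_k\}=\pm b_{jk}x_jx_k$ (see \cite{JS,Br1,Br2}). Let
$\Phi$ be the image of $\eps$.

A vector in $M_j$ generates a cyclic submodule of $M$. Hence the class of the
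$j$-cyclic modules is $\bL^{\partial_j}(\mathbf1)*\mathbf1^{-1}$, where
$\bL^{\partial_j}$ multiplies the part of degree $\al$ by $\bL^{\al_j}$. The
product $e^{a+b}e^{-a}$ is the ordered exponential of
$e^{s\operatorname{ad}a}b$ over $0\le s\le1$. We apply this to $a=\eps/(\bL-1)$ and
$b=\bL^{\partial_j}(a)-a\equiv\partial_j\eps$, and obtain
\begin{equation}\label{eq:flow}
F=\int_0^1\nabla\Phi(\xi_s)\,ds,\qquad
\frac{d\xi_s}{ds}=B\nabla\Phi(\xi_s),\qquad\xi_0=\log x.
\end{equation}
The sign in front of $B$ is fixed by the coefficient of $x_jx_k$ in $F^j-F^k$,
which is $b_{jk}$.

Thus $\xi_1=\log y$. The vector field $B\nabla\Phi$ has zero divergence, which
gives the Jacobian determinant. Duality of vector spaces identifies the Hall
algebra of $A^\op$ with the opposite of the Hall algebra of $A$. So
\eqref{eq:flow} holds for $G^\op$ with the same $\Phi$ and with $-B$. Its flow
from $\xi_1$ retraces the same trajectory, and therefore $F_\op(y)=F(x)$.

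Let $M_s$ be the Jacobian matrix of $\int_0^s\nabla\Phi$ with respect to $\xi_0$.
Then $dM_s/ds=S(1+BM_s)$, where $S$ is the Hessian of $\Phi$ at $\xi_s$. Since
$(1+BM_s)^T=1-M_s^TB$, the matrix $M_s^T-M_s+M_s^TBM_s$ has derivative zero, and so
it vanishes. For $M=M_1$ this says that $M(1+BM)^{-1}=M^T$. The left side is the
Jacobian matrix of $F_\op$ with respect to $\log y$. Hence
\begin{equation}\label{eq:rec2}
\bE^j_x\,\al_k=\bE^{k,\op}_y\,\al_j.
\end{equation}
Now apply \eqref{eq:rec2} to the covering of $G$ with period lattice $l\bZ^2$, and
pull back the variables $x$. The posets $\De_j$ are unchanged, so $y$ is also
pulled back. We obtain the second identity in \eqref{eq:rec}, summed over the
$l\bZ^2$-translates of $k$ on the left and of $j$ on the right. Let $l\to\infty$.
\end{proof}

\section{The size of a random ideal}\label{sec:size}
From now on we fix $r\in\bR_{>0}^{Q_0}$ with $\sum r_k=2$, and we put
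$x(\eta)=(e^{-\eta r_k})_k$ for $\eta>0$. The letters $c,C$ denote positive
constants independent of $\eta$.

\begin{lmm}\label{lmm:tail}
The series $Z^j$ converges at $x=x(\eta)$. For $\eta$ bounded above we have
$\log Z^j(x)\le C\eta^{-2}$ and
\begin{equation}\label{eq:tail}
\bE^j_x\,h(k)\le C\eta^{-1}e^{-c\eta|k-j|},\qquad k\in\pq_0.
\end{equation}
\end{lmm}
\begin{proof}
We first restrict the sums to the ideals contained in a fixed finite ideal. The
constants will not depend on it. Let $\mu\ne1$ be a central monomial. The poset
$\De_j$ is a disjoint union of chains $\{w,\mu w,\mu^2w,\dots\}$. For $d\ge0$ put
$m_d=|\Om\cap\mu^d\De_j|$. Then $n_d=m_d-m_{d+1}$ is the number of chains that have
more than $d$ elements in $\Om$.

Let $\nu(w)$ be the largest $e\ge0$ with $w\in\mu^{d+e}\De_j$, and let $\nu(w)=0$
if there is none. The map $w\mapsto\mu^{\nu(w)}w$ preserves the order, so the
preimage $\Om'\subset\Om$ of $\Om$ under it is an ideal. A chain with $d+e$
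elements in $\Om$, where $e>0$, has $d+\lceil e/2\rceil$ elements in $\Om'$. The
other chains are unchanged. Hence $n_d$ is preserved, at least $(m_d-n_d)/2$
elements are removed, and $\Om'$ comes from at most $2^{n_d}$ ideals. It follows
that
$$\bE\big(e^{c\eta(m_d-n_d)}2^{-n_d}\big)\le1.$$
By Jensen's inequality $\bE m_d\le C\eta^{-1}(\bE m_d-\bE m_{d+1})$, and therefore
\begin{equation}\label{eq:mass}
\bE m_d\le e^{-c\eta d}\,\bE|\Om|.
\end{equation}

Let $\mu$ run through a finite set of monomial generators of the centre. By (F1),
at most $C(d+1)^3$ elements of $\De_j$ lie in none of the sets $\mu^d\De_j$. Taking
for $d$ a large multiple of $\eta^{-1}$ in \eqref{eq:mass}, we get
$\bE|\Om|\le C\eta^{-3}$. The number of ideals of a given size grows at most
exponentially, so $Z^j$ converges for large $\eta$. Integrating
$-d\log Z^j/d\eta\le2\,\bE|\Om|$ gives the bound on $\log Z^j$, and we may now
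remove the restriction on the ideals.

The shortest path $w$ from $j$ to $k$ lies in some $\mu^d\De_j$ with
$d\ge c|k-j|-C$. If $h(k)>0$, then $\Om$ contains the interval between $w$ and
$\omega^{h(k)-1}w$. This interval has at least $ch(k)^3$ elements, because $\omega$
is interior to the cone of central monomials. Thus $h(k)^3\le Cm_d$, and
\eqref{eq:tail} follows from \eqref{eq:mass}.
\end{proof}

Let $y(\eta)$ be the image of $x(\eta)$ under \eqref{eq:y}. Its coordinates are
positive, but we do not know that they are less than one.

\begin{lmm}\label{lmm:continuation}
For every $\eta>0$, the series $Z^j_\op$ converge in a neighbourhood of $y(\eta)$,
and \eqref{eq:rec} and \eqref{eq:rec2} hold at $x(\eta)$ and $y(\eta)$.
\end{lmm}
\begin{proof}
Let $U\subset\bR^{Q_0}$ be the interior of the common domain of convergence, in
logarithmic coordinates. It is convex and stable under decreasing the coordinates,
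and it contains $\log y(\eta)$ for large $\eta$. Suppose that it does so for all
$\eta>\eta_1>0$. The identities then hold near $x(\eta)$ for these $\eta$, by
analytic continuation.

The map $x\mapsto y$ is analytic near $x(\eta_1)$, and it is locally invertible by
Proposition~\ref{prp:rec}. So $Z^j_\op$ extends analytically from $U$ to a ball
around $\log y(\eta_1)$. In particular the series $t\mapsto Z^j_\op(ty(\eta_1))$,
which has nonnegative coefficients and converges for $t<1$, is regular at $t=1$.
By Pringsheim's theorem it converges for some $t>1$. Hence $\log y(\eta_1)\in U$.
As $U$ is open, the lemma follows.
\end{proof}

\section{Limit shapes}\label{sec:shape}
For $n\in\bR^{Q_0}$, we give an edge $a:j\to k$ the weight
$\rho_n(a)=\lambda_ne^{-n_j-n_k}$. By Lemma \ref{lmm:corner}(3), the constant
$\lambda_n$ can be chosen so that every $I_p$ has weight one. Flipping a zigzag
does not change the weight, so all matchings with slope on $\partial\Pi$ have
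weight one. For
\begin{equation}\label{eq:xn}
x=\exp(-\eta r-Bn)
\end{equation}
we have
\begin{equation}\label{eq:weight}
x^\Om=e^{-\eta r\cdot\al}\prod_{a\in\pq_1}\rho_n(a)^{\chi_I(a)-\chi_{I_0}(a)}.
\end{equation}

\begin{lmm}\label{lmm:bounded}
Let $\eta\to0$ and let $n=n(\eta)$ be such that $\log Z^j(x)\le C\eta^{-2}$ at the
point \eqref{eq:xn}. Then $Bn(\eta)$ is bounded.
\end{lmm}
\begin{proof}
We may take $n(\eta)$ in a fixed complement of $\ker B$. Suppose that it tends to
infinity along a subsequence, with limiting direction $n'$. The function
$\eta^2\log Z^j$ is convex in $n$, and it is bounded at $n=0$ by Lemma
\ref{lmm:tail}. So it is bounded on the segments $[0,n(\eta)]$.

There is a matching $I$ of $G$ with $\rho_{n'}(I)>1$. Otherwise the linear function
$\log\rho_{n'}$ on the polytope of fractional matchings would be maximal at the
average of the $I_p$. This point has positive coordinates by Lemma
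\ref{lmm:corner}(1). The function would then vanish on the alternating boundary of
every face, which means that $Bn'=0$.

The slope of $I$ is interior to $\Pi$. Therefore
$\max(H_{I_0},H_I+\lfloor\eta^{-1}\rfloor)$ defines a finite ideal of size
$O(\eta^{-3})$, whose matching equals $I$ on a polygon of area about $c\eta^{-2}$.
At distance $s$ along the segment, this single ideal gives
$\liminf\eta^2\log Z^j\ge cs-C$ by \eqref{eq:weight}. For large $s$ this is a
contradiction.
\end{proof}

The characteristic polynomial is $P_n(z)=\sum_I\pm\rho_n(I)z^{m(I)}$. The sum is
over the matchings of $G$, and the Kasteleyn signs depend only on $m(I)$ modulo
two. Let $P_{n,a}$ be the part of the sum with $a\in I$. We define
$$R_n(X)=\int\log|P_n|,\qquad\pi_{n,X}(a)=\int\frac{P_{n,a}}{P_n},$$
where both integrals are averages over the torus $|z_i|=e^{X_i}$. These objects
depend only on $Bn$. By \cite{KOS}, the curve $P_n=0$ is a Harnack curve. The number
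$\pi_{n,X}(a)$ is the probability of $a$ in the Gibbs measure with magnetic field
$X$, and for almost all $X$ it is the derivative of the Ronkin function $R_n(X)$
with respect to $\log\rho_n(a)$.

By (F2), the part of $P_n$ on a side of $\Pi$ is a monomial times $(1\pm z^m)^l$.
Since the Mahler measure is continuous in the coefficients, we have
\begin{equation}\label{eq:decay}
R_n(X)-R_\infty(X)\to0\qquad\text{as }X\to\infty.
\end{equation}
The unbounded components of the complement of the amoeba correspond to the corners
of $\Pi$, and on them $\pi_{n,X}=\chi_{I_{p(X)}}$. The rest of the plane has finite
area, so we can define
$$\Gamma_a(n)=\int_{\bR^2}\big(\pi_{n,X}(a)-\chi_{I_{p(X)}}(a)\big)\,dX.$$

We use the variational principle \cite{CKP,KOS,Ku} in the following form. Take any
positive periodic edge weights, and let $\sigma$ be the Legendre transform of their
Ronkin function. Let $D$ be a square, and consider the matchings in $\eta^{-1}D$
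with prescribed boundary heights. Rescale positions and heights by $\eta$, and
assume that the boundary heights converge uniformly. Let $H$ be a Lipschitz
function with the limiting boundary values and with gradient in $\Pi$. Then the
matchings whose rescaled heights are $\delta$-close to $H$ have total weight
$$\exp\Big(-\eta^{-2}\Big(\int_D\sigma(\nabla H)+o(1)\Big)\Big),$$
as $\eta\to0$ and then $\delta\to0$.

\begin{prp}\label{prp:shape}
Let $\eta\to0$ and $n(\eta)\to n$ along a sequence. Assume that $Z^j$ converges and
that \eqref{eq:tail} holds at the points \eqref{eq:xn}. Then
\begin{align}
\eta\,\bE^j_x\,h(k)&\to R_n(X)-R_\infty(X)&&\text{if }\eta(k-j)\to X,\label{eq:mean}\\
\eta^2\,\bE^j_x(\al_k-\al_l)&\to\Gamma_a(n)&&\text{for every arrow }a:k\to l\text{ of }Q.
\label{eq:edge}
\end{align}
\end{prp}
\begin{proof}
Place $j$ at the origin, let $D=[-L,L]^2$, and condition on the matching outside
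$\eta^{-1}D$. By \eqref{eq:weight} and the variational principle, the rescaled
height $\eta H_I$ concentrates on the minimizers of
$\int_D(\sigma(\nabla H)+2H)$ with the given boundary values. This holds uniformly
in the boundary values, as they range over a compact set. Since
$\operatorname{div}X=2$, the functional differs from
$$J(H)=\int_D\big(\sigma(\nabla H)+R_n(X)-X\cdot\nabla H\big)\,dX$$
by a term depending only on the boundary values. The integrand of $J$ is
nonnegative. For almost every $X$, it vanishes only if $\nabla H=\nabla R_n$.

Suppose that a minimizer satisfies $H\le R_n+\delta$ on $\partial D$. Comparing it
with $\min(H,R_n+\delta)$, we find that $\nabla H=\nabla R_n$ almost everywhere on
the set $H>R_n+\delta$. So this set is empty. The same argument applies to lower
bounds.

The function $\eta H_{I_0}$ tends to $R_\infty$, and $h$ is Lipschitz. By
\eqref{eq:tail} and \eqref{eq:decay}, for large $L$ the function $\eta H_I$ is
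$\delta$-close to $R_n$ on $\partial D$ with probability at least $1-\delta$. We
conclude that $\eta H_I\to R_n$ in probability, uniformly on compact sets.
Moreover $\eta h(k)\le CL+\eta h(k')$, where $k'$ is a vertex at the boundary of
the square, and the last term has mean at most $Ce^{-cL}$. Hence $\eta h(k)$ is
uniformly integrable, and \eqref{eq:mean} follows.

Now fix $D$, and let $Y$ be the number of lifts of $a$ that lie in $I$ and in
$\eta^{-1}D$. Let $R^\zeta$ be the Ronkin function obtained by multiplying the
weight of $a$ by $e^\zeta$. We apply the variational principle to both weightings,
with boundary values tending to $R_n$. The minimum of $J$ is then zero, and the
minimum of its analogue for $R^\zeta$ is nonnegative. Therefore the conditional
expectation satisfies
$$\limsup\eta^2\log\bE\,e^{\zeta Y}\le\int_D(R^\zeta-R_n)
=\zeta\int_D\pi_{n,X}(a)\,dX+o(\zeta).$$
Using both signs of $\zeta$, we see that the bounded variable $\eta^2Y$ tends to
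$\int_D\pi_{n,X}(a)\,dX$ in probability, and hence in mean.

The number $\al_k-\al_l$ is the sum of $\chi_I-\chi_{I_0}=h(k')-h(l')$ over the
lifts $k'\to l'$ of $a$. It remains to bound the part of this sum outside the
square. In the sector of $p$, the function $h$ does not increase along the arrows
outside $I_p$. By Lemma \ref{lmm:corner}(2), there are
$\lambda,\lambda'\in\bZ^2$ such that
$$h(k')\ge h(l'+\lambda),\qquad h(l')\ge h(k'+\lambda'),$$
except within a bounded distance of the boundary of the sector. We sum these
inequalities. The absolute value of the remaining part is then at most $C$ times
the sum of $h$ over a bounded neighbourhood of the boundary of the square and of
the rays that separate the sectors outside it. By \eqref{eq:tail}, the mean of this
sum is at most $C\eta^{-2}(1+L)e^{-cL}$. Letting $L\to\infty$ gives
\eqref{eq:edge}.
\end{proof}

For $G^\op$ all the slopes change sign. So its functions $R_n$, $R_\infty$ and
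$\pi_{n,X}$ are obtained by the substitution $X\mapsto-X$, and $\Gamma_a(n)$ is the
same as for $G$.

\section{Theta functions}\label{sec:theta}
\begin{dfn}
Let $\Sigma$ be the smooth projective model of the curve $P_0=0$, which corresponds
to the edge weights equal to one. We call its genus $g$ the \emph{spectral genus}
of $G$.
\end{dfn}

The number $g$ counts the holes of the amoeba, that is, the gaseous phases of the
uniform dimer model \cite{KOS,KO}. The real locus of $\Sigma$ consists of an oval
$A_0$, which contains the points at infinity, and of ovals $A_1,\dots,A_g$. Let
$\psi=(\psi_1,\dots,\psi_g)$ be the holomorphic forms dual to the latter. The period
matrix is $\sqrt{-1}\,T$, with $T$ real and positive definite, and the Riemann theta
function $\theta$ is positive on $\bR^g$. For $g=0$ we put $\theta=1$. We need three
results about spectral curves.

\begin{enumerate}
\item[(S1)] A Harnack curve is irreducible, its amoeba map is at most two-to-one,
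and the boundary of its amoeba comes from its real points \cite{KO}. In particular,
$R_n=R_0$ implies $P_n=P_0$.

\item[(S2)] The positive weightings of $G$ with spectral curve $P_0=0$ are
parametrized bijectively, modulo gauge equivalence, by $\tau\in\bR^g/\bZ^g$
\cite{KO,GK,Fo,BCT}. Up to a fixed rescaling of $z$, they are Fock's weightings
$$(a:j\to k)\ \longmapsto\
\frac{|E(\beta_a,\beta'_a)|}{\theta(\tau+d_j)\,\theta(\tau+d_k)}.$$
Here $E$ is the prime form, $\beta_a,\beta'_a\in A_0$ are the points at infinity of
the two zigzags through $a$, and $k\mapsto d_k\in\bR^g/\bZ^g$ is the discrete Abel
map.
\end{enumerate}
We translate the $d_k$ so that $\tau=0$ gives the uniform weighting, and we put
$\vartheta_k(\tau)=\log\theta(\tau+d_k)$. Then $P_n=P_0$ if and only if
\begin{equation}\label{eq:torus}
Bn=B\big(\vartheta(\tau)-\vartheta(0)\big)
\end{equation}
for some $\tau$, and this $\tau$ is unique.
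\begin{enumerate}
\item[(S3)] For $n$ as in \eqref{eq:torus} and $a:j\to k$, the formula of
\cite{BCT} for single edge probabilities reads
$$\pi_{n,X}(a)=\pi^0_X(a)+\nu(X)\cdot\nabla(\vartheta_k-\vartheta_j)(\tau),
\qquad\nu(X)=\pm\frac1\pi\im\int_{A_0}^{w(X)}\psi.$$
Here $w(X)$ is the point above $X$ in a fixed half of $\Sigma$, or a point of the
corresponding oval if $X$ is outside the amoeba. The sign depends only on
orientation conventions. The term $\pi^0_X(a)$ is independent of $\tau$. It is
$(2\pi\sqrt{-1})^{-1}$ times an integral, from $\overline{w(X)}$ to $w(X)$, of the
normalized differential of the third kind with residue divisor $\beta'_a-\beta_a$.
\end{enumerate}

We define
\begin{equation}\label{eq:v}
v=2\int_{\bR^2}\nu(X)\,dX,\qquad
\kappa_a=2\int_{\bR^2}\big(\pi^0_X(a)-\chi_{I_{p(X)}}(a)\big)\,dX.
\end{equation}

\begin{lmm}\label{lmm:v}
If $g>0$, then $v\ne0$. The sum of $\kappa_a$ over the edges of any face is zero.
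\end{lmm}
\begin{proof}
The function $\im\int_{A_0}^w\psi$ is harmonic on the half of $\Sigma$. It vanishes
on $A_0$ and, up to a common sign, equals half of the $l$-th column of $T$ on $A_l$.
So $\pm2\pi T^{-1}\nu$ is the vector of harmonic measures of $A_1,\dots,A_g$. Its
entries are nonnegative, and they are positive inside the amoeba. Hence $v\ne0$.

Two consecutive edges of a face share a zigzag, and it enters their residue
divisors with opposite signs. So the differentials attached to the edges of a face
add up to zero, and $\sum_a\pi^0_X(a)$ does not depend on $X$. On the unbounded
component of any corner $p$ it equals $\sum_a\chi_{I_p}(a)$. This proves the second
claim.
\end{proof}

\begin{thr}\label{thr:main}
Let $G$ be a consistent brane tiling, and write $Z^j(N)$ for the value of $Z^j$ at
$x_k=e^{-r_k/N}$. There are real numbers $c_j$, with $c_k-c_j=\kappa_a$ for every
arrow $a:j\to k$, and there is a function $\tau(N)\in\bR^g/\bZ^g$ such that the
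following holds. As $N\to\infty$, uniformly for bounded real $u$,
\begin{gather}
\prod_jZ^j(N)^{b_{kj}}=\prod_j\Big(\frac{\theta(\tau(N)+d_j)}{\theta(d_j)}\Big)^{b_{kj}}+o(1),
\label{eq:main1}\\
\tau(N+u)=\tau(N)+uv+o(1),\label{eq:main2}\\
\frac{Z^j(N+u)}{Z^j(N)}=K(N,u)\,e^{c_ju}\,
\frac{\theta(\tau(N)+uv+d_j)}{\theta(\tau(N)+d_j)}\,(1+o(1)),\label{eq:main3}
\end{gather}
where $K(N,u)>0$ is independent of $j$.
\end{thr}
\begin{proof}
Put $\eta=1/N$ and $F(N)=(\log Z^j(N))_j$. The point
$y(\eta)=\exp(-\eta r+BF(N))$ has the form \eqref{eq:xn} for the tiling $G^\op$,
with $n=F(N)$. By Lemmas \ref{lmm:tail} and \ref{lmm:continuation}, we have
$\log Z^j_\op(y(\eta))\le C\eta^{-2}$, and \eqref{eq:tail} holds for $G^\op$ at
$y(\eta)$. By Lemma \ref{lmm:bounded}, the vector $BF(N)$ is bounded.

Let $Bn$ be one of its limit points. We apply \eqref{eq:mean} to both sides of the
second identity in \eqref{eq:rec}, with $\eta(k-j)\to X$. The left side gives
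$(R_0-R_\infty)(X)$. The right side gives the limit shape of $G^\op$ at $-X$, which
is $(R_n-R_\infty)(X)$. Thus $R_n=R_0$, and $n$ satisfies \eqref{eq:torus}. We can
therefore choose $\tau(N)$ so that
$$BF(N)=B\big(\vartheta(\tau(N))-\vartheta(0)\big)+o(1).$$
This is \eqref{eq:main1}.

For an arrow $a:j\to k$, the identity \eqref{eq:rec2} gives
$$\frac d{dN}(F^k-F^j)=\eta^2\sum_lr_l\big(\bE^k_x\al_l-\bE^j_x\al_l\big)
=\eta^2\sum_lr_l\,\bE^{l,\op}_y(\al_k-\al_j).$$
In the opposite quiver $a$ goes from $k$ to $j$. By \eqref{eq:edge} and (S3),
applied along subsequences on which $\tau(N)$ converges, the right side equals
$$\kappa_a+\partial_v(\vartheta_k-\vartheta_j)(\tau(N))+o(1).$$
It follows that $\kappa_a=c_k-c_j$ for some vector $\mathbf c=(c_j)$, and that
\begin{equation}\label{eq:ode}
F'(N)=\mathbf c+\partial_v\vartheta(\tau(N))+o(1)\qquad\text{modulo }(1,\dots,1).
\end{equation}
The entry $(B\mathbf c)_k$ is the sum of $\kappa_a$ over the edges of the face $k$.
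So $B\mathbf c=0$ by Lemma~\ref{lmm:v}.

Take a sequence $N\to\infty$ with $\tau(N)\to\tau_0$. By \eqref{eq:ode}, the paths
$u\mapsto BF(N+u)$ are equicontinuous. Any limit path lies in the torus
\eqref{eq:torus} and is an integral curve of the vector field
$B\partial_v\vartheta(\tau)$ on it. One such curve is given by $\tau=\tau_0+uv$.

There is no other, because the field extends to a smooth field on the image of $B$.
Indeed, its $k$-th entry is the sum of $2\Gamma_a(n)$ over the edges of the face
$k$. On the torus the denominator $P_n=P_0$ is fixed. So there $\Gamma_a(n)$ is an
affine function of the coefficients of $P_{n,a}$, and these are smooth in $Bn$.

This proves \eqref{eq:main2}. Integrating \eqref{eq:ode} from $N$ to $N+u$ gives
\eqref{eq:main3}.
\end{proof}

\section{Zeros of the partition function}\label{sec:zeros}
Theorem \ref{thr:main} concerns ratios and real arguments. We now draw from it a
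conclusion about each series separately.

\begin{lmm}\label{lmm:liouville}
Let $\tau,d,v\in\bR^g$. If $f(u)=\theta(\tau+d+uv)/\theta(\tau+uv)$ is an entire
function of $u$, then it is constant.
\end{lmm}
\begin{proof}
The function $\|\theta\|(z)=|\theta(z)|\exp(-\pi\im z\cdot T^{-1}\im z)$ is
continuous on the Jacobian. As $d$ is real, $|f|$ is the ratio of the corresponding
two values of $\|\theta\|$. Let $W$ be the closure of $\tau+\bC v$ in the Jacobian.
It is a coset of a compact subgroup, and the line $z+\bC v$ is dense in $W$ for
every $z\in W$. Since $\theta(\tau)>0$, the function $\theta$ does not vanish
identically on any of these lines.

By compactness there is $c>0$ such that every $z\in W$ is the centre of a circle in
$z+\bC v$ on which $\|\theta\|\ge c$. The maximum principle gives
$|f|\le c^{-1}\max\|\theta\|$, so $f$ is constant.
\end{proof}

\begin{thr}\label{thr:zeros}
Assume that $g>0$. For every $i\in Q_0$ and every sufficiently small $\eta_0>0$, the
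function $\eta\mapsto Z^i(x(\eta))$ has a zero in the disc
$|\eta-\eta_0|<\eta_0/2$.
\end{thr}
\begin{proof}
Suppose that there are no zeros for a sequence $\eta_0\to0$. Then
$f(\eta)=\log Z^i(x(\eta))$ is holomorphic on the disc. By Lemma \ref{lmm:tail} and
the positivity of the coefficients, we have $\re f\le C\eta_0^{-2}$ and
$f(\eta_0)\ge0$. The Borel-Carath\'eodory inequality gives
$|f''|\le C\eta_0^{-4}$ and $|f'''|\le C\eta_0^{-5}$ on the disc of half the radius.
Put
$$T_j(u)=e^{u\eta_0^2f'(\eta_0)}\,\frac{Z^j(x(\eta_0-u\eta_0^2))}{Z^j(x(\eta_0))}.$$
After passing to a subsequence, we may assume that $T_i(u)\to e^{\gamma u^2}$ for
some $\gamma$, and that $\tau(1/\eta_0)\to\tau$. Since
$1/(\eta_0-u\eta_0^2)=1/\eta_0+u+o(1)$, Theorem \ref{thr:main} gives, locally
uniformly for real $u$,
$$T_j(u)\to\text{const}\cdot e^{\gamma u^2+(c_j-c_i)u}\,
\frac{\theta(\tau+uv+d_j)}{\theta(\tau+uv+d_i)}.$$

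We also have $|T_j(u)|\le T_j(\re u)$. By Montel's theorem the limit extends to an
entire function. By Lemma \ref{lmm:liouville}, the quotient of theta functions is
constant for every $j$. Hence $B\vartheta(\tau+uv)$ does not depend on $u$. The
uniqueness of $\tau$ in \eqref{eq:torus} forces $v=0$, contrary to Lemma
\ref{lmm:v}.
\end{proof}

\section{Rationality conjecture}\label{sec:conj}
The plethystic logarithm of a series $Z(t)$ is
$\Log Z=\sum_{n\ge1}\frac{\mu(n)}n\log Z(t^n)$, where $\mu$ is the M\"obius function.
The conjecture \cite[Conj.~8.1]{MR} states that $\Log Z^i(t,\dots,t)$ is a rational
function.

\begin{crl}\label{crl:irr}
Assume that $g>0$. For every $i\in Q_0$ and all positive integers $e_k$, the
plethystic logarithm of $Z(t)=Z^i((t^{e_k})_k)$ is not rational. It does not even
extend meromorphically to the unit disc.
\end{crl}
\begin{proof}
Take $r$ proportional to $(e_k)$. The series $Z(t)$ converges in the unit disc and,
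by Theorem \ref{thr:zeros}, has zeros there. Let $t_0$ be a zero of least modulus.
Then $\Log Z-\log Z$ is holomorphic for $|t|<|t_0|^{1/2}$. So $\Log Z$ has a
logarithmic singularity at $t_0$.
\end{proof}

It remains to see which tilings have $g=0$. Over each side of $\Pi$ the curve
$\Sigma$ has exactly one point at infinity. Indeed, the side polynomial has a single
root, and two branches through this point would make the amoeba map more than
two-to-one. We denote these points by $\beta_1,\dots,\beta_m$.

\begin{prp}\label{prp:polygon}
If $g=0$, then $\Pi$ is a Minkowski sum of lattice segments and lattice triangles.
If, in addition, all sides of $\Pi$ have lattice length one (that is, the
singularity is isolated), then $\Pi$ is a triangle or is centrally symmetric.
\end{prp}
\begin{proof}
The polynomial $P_0$ has integer coefficients, equal to $\pm1$ at the corners. Each
$\beta_s$ is the only point over its side and is therefore rational. Thus
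$\Sigma\simeq\bP^1$ over $\bQ$.

We tropicalize over $\bQ_2$ (see \cite{BPR}). Let $\mathcal T$ be the tree spanned
by the $\beta_s$ in the Berkovich line. Its vertices are trivalent, because
$\bP^1(\mathbb F_2)$ has three points. The map
$\phi=(\log|z_1|,\log|z_2|):\mathcal T\to\bR^2$ is piecewise linear and balanced. On
the end $\beta_s$, its slope is the primitive normal to the side $s$ multiplied by
the length of the side. Its image is the tropical curve of $P_0$, which is the
union of the rays normal to the sides.

The reduction of $P_0$ modulo $2$ still has Newton polygon $\Pi$. Each of its
irreducible factors over $\overline{\mathbb F}_2$ comes from a point of
$\phi^{-1}(0)$, and the outgoing slopes of $\phi$ at this point give the normal
directions of the Newton polygon of the factor. So this polygon is a segment or a
triangle, which proves the first claim.

Now let all sides have length one. If only segments occur, then $\Pi$ is centrally
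symmetric. Otherwise there is a vertex of $\mathcal T$ over $0$ whose three edges
map to three different rays. Let $\mathcal C$ be the component of the preimage of
an open ray that contains one of these edges. By balancing, the sum of the slopes
with which $\mathcal T$ enters $\mathcal C$ from $\phi^{-1}(0)$ equals the sum of the
slopes of the ends of $\mathcal C$ at infinity. The latter sum is at most one. So
$\mathcal C$ has one entrance and one end, and it is a half-line. Therefore $m=3$.
\end{proof}

Contracting a bivalent vertex of $G$ changes neither $A$ nor the spectral curve, so
we now assume that there are no such vertices. We call $G$ \emph{layered} if its
plane tiling is a stack of parallel rows separated by zigzags, each row consisting
of squares that meet at corners or of hexagons that meet along edges. These are the
coverings of the tilings of the singularities $xy=z^aw^b$.

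Number the rows by $\bZ$ so that $i$ lies in the row $0$. For
$s\in\bZ+\frac12$, let $\eps_s=\pm1$ record the direction of the zigzag between the
rows $s\pm\frac12$. A covering does not change $\De_i$, so the known formula for
these singularities \cite{Na1,BBCCR} gives
\begin{equation}\label{eq:product}
Z^i(t,\dots,t)=\prod_{s<0<s'}\big(1-\eps_s\eps_{s'}t^{s'-s}\big)^{-\eps_s\eps_{s'}}.
\end{equation}

\begin{thr}\label{thr:four}
Assume that $\Pi$ has at most four sides. Then the following are equivalent.
\begin{enumerate}
\item $\Log Z^i(t,\dots,t)$ is rational for all $i\in Q_0$.
\item $\Log Z^i(t,\dots,t)$ is rational for some $i\in Q_0$.
\item The spectral genus of $G$ is zero.
\item $G$ is layered.
\end{enumerate}
\end{thr}
\begin{proof}
The implication $(1)\Rightarrow(2)$ is trivial, and $(2)\Rightarrow(3)$ is
Corollary \ref{crl:irr}. A factor of \eqref{eq:product} with $s'-s=n$ contributes
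$t^n$ or $t^n-t^{2n}$ to $\Log Z^i$. The signs $\eps_s$ are periodic, so
$(4)\Rightarrow(1)$.

Assume (3). If $G$ has no square faces, then by Euler's formula it is a honeycomb,
which is layered. Suppose that it has a square face. By Lemma \ref{lmm:corner},
there are four corners, and they correspond bijectively to the edges of this face.
Identify $A_0$ with the unit circle. By (S2), the weights $|\beta_a-\beta'_a|$ have
alternating product one around every face. For the square face this gives
$$|\beta_1-\beta_2|\,|\beta_3-\beta_4|=|\beta_2-\beta_3|\,|\beta_4-\beta_1|.$$
After a M\"obius transformation, the $\beta_s$ are therefore the vertices of a
square.

Call an edge long if its zigzags belong to opposite sides of $\Pi$, and short
otherwise. A long edge has weight $2$ and lies in two of the $I_p$. A short edge
has weight $\sqrt2$ and lies in one of them. By (F3), a vertex of $G$ has either
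four short edges, or two short edges and one long edge. By Lemma
\ref{lmm:corner}(3), every face has exactly four short edges. Its long edges are
pairwise non-adjacent, and they occupy equally many even and odd positions, since
the alternating product is one. Hence a face is either a square or a hexagon with
two opposite long edges.

Contract all long edges of the plane tiling. Every vertex now has valence four and
every face is a quadrilateral, so we obtain the square grid. The two faces along a
long edge have long edges at their opposite corners. So the contracted edges fill
complete diagonals of the grid. Two such diagonals of different directions would
meet at a vertex or in a face, and both cases have been excluded. Thus they are all
parallel, and $G$ is layered.
\end{proof}

\begin{exm}
The diagrams of $dP_1$, of $dP_2$ and of $Y^{p,q}$ with $0<q<p$ have sides of length
one, and they are neither triangles nor centrally symmetric. So the conjecture
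fails at every vertex of every consistent tiling with one of these diagrams.

For $\bP^1\times\bP^1$ the answer depends on the tiling. Up to signs,
$P_0=e+z_1+z_1^{-1}+z_2+z_2^{-1}$, where $e=4$ for the square tiling and $e=5$ for
the tiling by squares and octagons. The first tiling is layered and satisfies the
conjecture. The second has $g=1$, and its series obey \eqref{eq:main3} with an
elliptic theta function.
\end{exm}

Both tilings tested by computer in \cite[Section 8]{MR} have spectral genus zero.
The suspended pinch point is layered. Model I of $dP_3$ has a hexagonal diagram and
a nodal spectral curve, and our results neither prove nor contradict the formula
proposed for it there.

\end{document}
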